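\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof: }}{\nopagebreak\hfill\rule{1ex}{0.8em}\medskip}

\begin{document}

\title{Approximate Counting of Matchings via Correlation Decay\\ in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic fully polynomial-time approximation scheme (FPTAS) for counting matchings in planar graphs of arbitrary maximum degree. The same holds for every class of bounded degeneracy and, more generally, for the graphs with no $k$-regular subgraph, for any fixed $k$. The best deterministic running time previously known for these classes was quasi-polynomial. On $d$-degenerate graphs our algorithm takes time $(n/\epsilon)^{O(\sqrt d\log d)}$, which is the bound of Bayati, Gamarnik, Katz, Nair and Tetali [STOC 07] with the maximum degree replaced by the degeneracy. It approximates the monomer-dimer partition function at every fixed complex activity off the negative real axis. Whether there is an FPTAS for all graphs remains open.

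The algorithm builds on the computationally efficient correlation decay of Li, Lu and Yin [SODA 12], which measures decay in a metric whose balls are small enough to enumerate. For matchings, large degrees slow the decay down, so the metric cannot be defined by degrees. We define it by the solution of a mean-field equation, and use the mean-field free energy as a potential to amortize the changes that a self-avoiding walk makes to the graph.
\end{abstract}

\section{Introduction}
The monomer-dimer model is a classical model of Statistical Physics. An instance is a simple graph $G=(V,E)$ with $n$ vertices, and a configuration is a matching $M$ of $G$. The vertices left uncovered by $M$ are called monomers. For an activity $\lambda$, the partition function is
\[
Z_G(\lambda)=\sum_{M}\lambda^{|M|}.
\]
In particular, $Z_G(1)$ is the number of matchings of $G$.

Computing $Z_G(1)$ exactly is \#P-hard, even for planar graphs~\cite{Jer87}. Jerrum and Sinclair gave a fully polynomial-time \emph{randomized} approximation scheme for all graphs~\cite{JS89}. It is a long-standing question whether there is also a deterministic one (an FPTAS); see~\cite{MY26} for a recent statement.

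Bayati, Gamarnik, Katz, Nair and Tetali~\cite{BGKNT07} gave an algorithm with running time $(n/\epsilon)^{O(\sqrt\Delta\log\Delta)}$ for graphs of maximum degree $\Delta$. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin~\cite{SSSY17} obtained an FPTAS for graphs of bounded connective constant, in which the number of self-avoiding walks grows at a bounded exponential rate. Very recently, Yin and Zhang~\cite{YZ26} gave a quasi-polynomial time algorithm for all graphs.

To our knowledge, no FPTAS was known even for planar graphs. The two obstacles to the correlation decay technique are both present there. On the complete $m$-ary tree, correlations shrink only by a factor $1-O(1/\sqrt m)$ per level. And if every edge of a path is replaced by $m$ parallel paths of length two, the number of self-avoiding walks grows by a factor $m$ every two steps. In both examples $m$ can be a power of $n$.

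\subsection{Main results}
We answer the question for sparse graphs, with no assumption on the maximum degree or on the connective constant. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. For such graphs ($d\ge2$) we approximate $Z_G(\lambda)$ deterministically in time
\[
(n/\epsilon)^{O(\sqrt d\log d)}.
\]
This is an FPTAS for planar graphs, for every proper minor-closed class, for graphs of bounded arboricity, and for bipartite graphs with bounded degrees on one side.

The running time depends in fact on a smaller parameter, which only sees the subgraphs that are close to regular. As a result, for each fixed $k$ there is an FPTAS for the graphs with no $k$-regular subgraph. For $k\ge3$ these graphs can have unbounded average degree~\cite{PRS95}. All the results hold for every fixed complex activity off the negative real axis.

We do not settle the question for all graphs. On a $\Delta$-regular graph our bound is that of~\cite{BGKNT07}. The classes that our theorem leaves out are exactly those whose members have regular subgraphs of unbounded degree.

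\subsection{Technical contributions}
Li, Lu and Yin~\cite{LLY12} removed the degree bound for a family of two-state spin systems by combining two ideas. They truncate the self-avoiding walk tree in a refined metric, in which a vertex is charged for its branching, and they prove decay by a potential argument. In their systems a large degree produces a strong contraction, which pays for the charge. We keep both ideas, but for matchings the payment has to come from elsewhere.

\begin{enumerate}
\item We charge a vertex $v$ according to an \emph{effective degree} $1/a_v$, where $a$ solves a mean-field equation on the whole graph. A walk gets a weight that is the product of the $a_v$ along it. In a sparse graph a spectral estimate controls the total of these weights. This bounds the sizes of the balls. It also shows that the long walks with slow decay contribute very little in total, although the decay can be arbitrarily slow at a single step.

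\item The recursion deletes the vertices that the walk has visited, and this can change the marginal probability of a later vertex by an unbounded factor. We show that these changes cost only a constant factor per step in the amortized sense. The potential is the mean-field free energy of the remaining graph. The resulting inequality (Lemma~\ref{lem:joint}) holds for all graphs.
\end{enumerate}

\subsection{Related works}
The tree recursion for matchings is due to Godsil~\cite{God81}, and its analytic properties go back to Heilmann and Lieb~\cite{HL72}. Its use in~\cite{BGKNT07} follows the approach of Weitz~\cite{Wei06}. Complex activities were treated for bounded degree in~\cite{PR17} and for bounded connective constant in~\cite{BGGS21}. Computationally efficient correlation decay was applied to edge covers in~\cite{LLL14}. For planar graphs, \cite{YZ13} derives an FPTAS for Holant problems from strong spatial mixing, which for matchings has no degree-independent rate even on trees. At the dense end, Yi~\cite{Yi26} gives an FPTAS for perfect matchings when the minimum degree is at least $(1/2+\gamma)n$.

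Several of our tools are borrowed. Balancing the number of walks against a power of their influence is the method of~\cite{SSSY17}. The bound on the spectral radius of a degenerate graph was used for Glauber dynamics by Hayes~\cite{Hay06}. The switching argument in Lemma~\ref{lem:switch} is standard~\cite{HL72,vdB99}. The mean-field equation is a symmetric form of the matrix scaling used for the permanent in~\cite{LSW00}. The work on spectral independence~\cite{CYYZ25,CCZ26} has shown that quadratic estimates for matchings can be independent of the degree when the total influence is not.

\section{Definitions and Statements of Results}\label{sec:def}
Let $\Omega=\mathbb C\setminus(-\infty,0]$. For a vertex $v$ of a graph $H$, let $p_H(v)=Z_{H-v}(\lambda)/Z_H(\lambda)$. For $\lambda>0$ this is the probability that $v$ is a monomer when a matching $M$ is drawn with probability proportional to $\lambda^{|M|}$. Grouping the matchings by the partner of $v$ gives
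\begin{equation}\label{eq:rec}
p_H(v)=\frac{1}{1+\lambda\sum_{u\in N_H(v)}p_{H-v}(u)}.
\end{equation}

The \emph{self-avoiding walk tree} $T=T(G,r)$ has one node for each path $P=(v_1,\ldots,v_k)$ of $G$ with $v_1=r$. The children of $P$ are its extensions by one vertex. We write $|P|=k$, and $Q\preceq P$ if $Q$ is a prefix of $P$. A \emph{subtree} is a set $B$ of nodes that contains the root and is closed under taking prefixes. For $P\in B$ define, from the leaves upward,
\begin{equation}\label{eq:tree}
p^B_P=\frac{1}{1+\lambda\sum_{Q}p^B_Q},
\end{equation}
where $Q$ ranges over the children of $P$ in $B$. We write $p^B$ for the value at the root, and $p_P$ for $p^T_P$. By~\eqref{eq:rec},
\begin{equation}\label{eq:node}
p_P=p_{G-\{v_1,\ldots,v_{k-1}\}}(v_k).
\end{equation}
In particular $p^T=p_G(r)$.

We measure sparsity as follows. Let $\delta(H)$ and $\Delta(H)$ be the minimum and maximum degrees of $H$.

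\begin{definition}
The \emph{regular density} $s(G)$ is the least real number $s\ge2$ such that
\[
\delta(H)^4\le s^3\,\Delta(H)\qquad\text{for every nonempty subgraph $H$ of $G$.}
\]
\end{definition}
Passing to a subgraph does not increase $s(G)$. From now on $s$ is an integer with $s\ge s(G)$, and
\[
\rho=\lceil 200\,s^{1/4}\rceil .
\]

\begin{definition}
For a graph $H$ and $a\in(0,\infty)^{V(H)}$, let
\[
F_H(a)=\sum_{v\in V(H)}(a_v-\ln a_v)+\frac12\sum_{uv\in E(H)}a_ua_v .
\]
The \emph{potential} of $H$ is $\Phi(H)=\min_a F_H(a)$, and $a^H$ is the minimizer. The graph with no vertices has potential $0$.
\end{definition}
In the variables $\ln a_v$, the function $F_H$ is strictly convex and tends to infinity at infinity. Thus the minimizer exists and is unique. It is characterized by the mean-field equation
\begin{equation}\label{eq:mf}
a^H_v\Bigl(1+\frac12\sum_{u\in N_H(v)}a^H_u\Bigr)=1\qquad\text{for all $v\in V(H)$}.
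\end{equation}
We write $a_v$ for $a^G_v$, and call $1/a_v$ the \emph{effective degree} of $v$. It lies in $[1,n]$ and does not depend on $\lambda$.

\begin{definition}
The \emph{length} of a vertex $v$ and the \emph{weighted depth} of a node $P$ are
\[
\ell(v)=\ln\rho+\frac32\ln\frac1{a_v}\qquad\text{and}\qquad D(P)=\sum_{v\in P}\ell(v).
\]
The \emph{ball} of radius $L$ is $B(L)=\{P\in T\mid D(P)\le L\}$.
\end{definition}

Our main technical theorem says that these balls grow, and correlations decay across them, at exponential rates that do not depend on the degrees.

\begin{theorem}[Computationally Efficient Correlation Decay]\label{thm:decay}
For every $\lambda\in\Omega$ there are constants $C,c>0$ such that the following hold for every $n$-vertex graph $G$ with $s(G)\le s$, every vertex $r$, and every $L>0$.
\begin{enumerate}
\item $|B(L)|\le\sqrt n\,e^L$.
\item Every subtree $B\supseteq B(L)$ satisfies
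$\displaystyle |p_G(r)-p^B|\le Cn\exp\Bigl(-\frac{cL}{\sqrt s\,\ln s}\Bigr)$.
\end{enumerate}
\end{theorem}

The proof also gives decay in graph distance, once the distance exceeds a multiple of $\sqrt s\log n$.

\begin{theorem}\label{thm:distance}
For every $\lambda\in\Omega$ there are constants $C,c>0$ with the following property. Let $s(G)\le s$ and $m\ge1$, and let $G'$ be a subgraph of $G$ that contains every path from $r$ with at most $m$ vertices. Then $|p_G(r)-p_{G'}(r)|\le Cn\,e^{-cm/\sqrt s}$.
\end{theorem}

Theorem~\ref{thm:decay} has the following algorithmic consequences.

\begin{theorem}\label{thm:fptas}
Fix $\lambda\in\Omega$ with rational real and imaginary parts. There is a deterministic algorithm which, given a graph $G$ with $n\ge2$ vertices, an integer $s\ge s(G)$ and $\epsilon\in(0,1)$, outputs a number $\widehat Z$ with $|\widehat Z/Z_G(\lambda)-1|\le\epsilon$ in time $(n/\epsilon)^{O(\sqrt s\log s)}$. The implicit constant depends only on $\lambda$.
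\end{theorem}

\begin{corollary}\label{cor:classes}
For every such $\lambda$, there is an FPTAS for $Z_G(\lambda)$ on the $d$-degenerate graphs for each fixed $d$, and on the graphs with no $k$-regular subgraph for each fixed $k$.
\end{corollary}

Section~\ref{sec:alg} derives Theorem~\ref{thm:fptas} from Theorem~\ref{thm:decay}. Section~\ref{sec:density} proves Corollary~\ref{cor:classes} and the bound on the balls. The decay estimates are proved for $\frac12\le\lambda\le1$ in Section~\ref{sec:decay} and extended to $\Omega$ in Section~\ref{sec:complex}.

\section{An FPTAS for the Partition Function}\label{sec:alg}
We first record a classical representation of the tree recursion~\cite{HL72,God81}. Let $K(\lambda)=\sup_{t\ge0}|1+\lambda t|^{-1}$. This is at least $1$, and it is bounded on compact subsets of $\Omega$.

\begin{lemma}\label{lem:rep}
For every subtree $B$ and every $P\in B$, there are $w_j,t_j\ge0$ with $\sum_jw_j=1$ such that
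\[
p^B_P=\sum_j\frac{w_j}{1+\lambda t_j}.
\]
Hence $p^B_P$ is nonincreasing in $\lambda>0$ and holomorphic on $\Omega$. For $\lambda\in\Omega$, no denominator in~\eqref{eq:tree} vanishes, and
\[
\frac1{1+n|\lambda|K(\lambda)}\le|p^B_P|\le K(\lambda).
\]
\end{lemma}
\begin{proof}
Let $\lambda>0$, and let $A$ be the adjacency matrix of the tree formed by $P$ and its descendants in $B$. By the Schur complement formula and induction, the $(P,P)$ entry of $(I+i\sqrt\lambda A)^{-1}$ equals $p^B_P$. By the spectral theorem this entry is $\sum_jw_j/(1+i\sqrt\lambda\,\theta_j)$, where the $\theta_j$ are the eigenvalues of $A$ and $w$ is a probability vector independent of $\lambda$. Taking real parts gives the formula with $t_j=\theta_j^2$, and hence the upper bound. The identity $p^B_P(1+\lambda\sum_Qp^B_Q)=1$ extends to $\Omega$ by analytic continuation, which gives the remaining claims.
\end{proof}

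We now prove Theorem~\ref{thm:fptas}, assuming Theorem~\ref{thm:decay}. The following procedure estimates $p_G(r)$. Its parameter $L$ is an integer multiple of $\ln2$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: Estimate $p_G(r)$.}
\begin{enumerate}
\item Compute rational numbers $\alpha_v$ with $a_v\le\alpha_v\le2a_v$ for all $v$.
\item Let $\ell'(v)=\ln\rho+\frac32\ln(1/\alpha_v)$. By depth-first search, build the subtree $B$ consisting of the root and all nodes $P$ with $\sum_{v\in P}\ell'(v)\le L$.
\item Evaluate~\eqref{eq:tree} on $B$ and return $p^B$.
\end{enumerate}
\end{minipage}}
\end{center}

For Step 1, consider the map
\[
t\ \longmapsto\ \Bigl(-\ln\bigl(1+\tfrac12\textstyle\sum_{u\in N(v)}e^{t_u}\bigr)\Bigr)_{v\in V}
\]
of $(-\infty,0]^V$ to itself. Each row of its Jacobian has absolute sum at most $n/(n+2)$, so it contracts the maximum norm by this factor. By~\eqref{eq:mf} its fixed point is $(\ln a_v)_v$, which is within distance $\ln n$ of $0$. Thus $O(n\log n)$ iterations with $O(\log n)$ bits of precision determine every $a_v$ within ten percent. Multiplying the estimates by $3/2$ gives the $\alpha_v$.

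In Step 2, the test is the rational inequality $\prod_{v\in P}\alpha_v^3\ge\rho^{2|P|}e^{-2L}$. Since $\ell(v)\ge\ln200>3\ln2$, we have $\ell(v)/2\le\ell'(v)\le\ell(v)$. Hence $B$ is a subtree, it contains $B(L)$, and apart from the root it is contained in $B(2L)$. By Theorem~\ref{thm:decay} it has at most $1+\sqrt n\,e^{2L}$ nodes. The search examines at most $n$ children of each.

In Step 3, every value is a ratio of partition functions of forests with at most $|B|$ vertices. It has $O(|B|)$ bits and can be computed exactly.

By Theorem~\ref{thm:decay} and the lower bound in Lemma~\ref{lem:rep}, some $L=O(\sqrt s\,\log s\,\log(n/\epsilon))$ guarantees
\[
\Bigl|\frac{p^B}{p_G(r)}-1\Bigr|\le\frac{\epsilon}{4n}.
\]
With this $L$, Algorithm 1 takes time $(n/\epsilon)^{O(\sqrt s\log s)}$.

Finally, list the vertices as $r_1,\ldots,r_n$ and let $G_i=G-\{r_1,\ldots,r_{i-1}\}$. Then
\[
Z_G(\lambda)\prod_{i=1}^np_{G_i}(r_i)=1
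\]
for $\lambda>0$, and so throughout $\Omega$. Since $s(G_i)\le s$, Algorithm 1 applies to every factor. Let $\widehat Z$ be the reciprocal of the product of the estimates. Then $|\widehat Z/Z_G(\lambda)-1|\le(1+\frac{\epsilon}{3n})^n-1\le\epsilon$. This proves Theorem~\ref{thm:fptas}.

\section{The regular density}\label{sec:density}
In this section we identify the classes of bounded regular density, and prove the only consequence of sparsity that the analysis needs. We use the following theorem.

\begin{theorem}[Pyber, R\"odl and Szemer\'edi~\cite{PRS95}]\label{thm:prs}
For every $k$ there is a constant $c_k$ such that every graph with maximum degree $\Delta\ge2$ and average degree at least $c_k\ln\Delta$ has a $k$-regular subgraph.
\end{theorem}

\begin{lemma}\label{lem:classes}
If $G$ is $d$-degenerate, then $s(G)\le\max\{2,d\}$. A class of graphs has bounded regular density if and only if, for some $k$, none of its members has a $k$-regular subgraph.
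\end{lemma}
\begin{proof}
Every nonempty subgraph $H$ of a $d$-degenerate graph satisfies $\delta(H)^4\le d^3\Delta(H)$. If $G$ has a $k$-regular subgraph, then $s(G)\ge k$. If it has none, then by Theorem~\ref{thm:prs} every subgraph $H$ with $\Delta(H)\ge2$ satisfies
\[
\frac{\delta(H)^4}{\Delta(H)}\le\frac{(c_k\ln\Delta(H))^4}{\Delta(H)},
\]
which is bounded in terms of $k$. Subgraphs with $\Delta(H)\le1$ impose no constraint.
\end{proof}

Corollary~\ref{cor:classes} follows from Lemma~\ref{lem:classes} and Theorem~\ref{thm:fptas}. We turn to the spectral estimate.

\begin{lemma}\label{lem:spectral}
Let $X$ be the symmetric matrix with $X_{uv}=(a_ua_v)^{3/4}$ for $uv\in E$, and $X_{uv}=0$ otherwise. Its operator norm satisfies $\|X\|\le100\,s^{1/4}\le\rho/2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mf}, we have $a_ua_v\le1$ and $\sum_{u\in N(v)}a_ua_v\le2$. For $j\ge0$, let $H_j$ be the spanning subgraph formed by the edges with $2^{-j-1}<a_ua_v\le2^{-j}$, and let $A_j$ be its adjacency matrix. The maximum degree of $H_j$ is at most $\Delta_j=2^{j+2}$. Hence $\|A_j\|\le\Delta_j$.

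Every nonempty subgraph of $H_j$ has a vertex of degree at most $d_j=s^{3/4}\Delta_j^{1/4}$. Removing such vertices one at a time gives an orientation of $H_j$ with all out-degrees at most $d_j$. Thus $A_j=N+N^{\mathsf T}$, where the nonnegative matrix $N$ has row sums at most $d_j$ and column sums at most $\Delta_j$. It follows that
\[
\|A_j\|\le2\sqrt{d_j\Delta_j}=2s^{3/8}\Delta_j^{5/8}.
\]

The nonnegative matrix $X$ is entrywise at most $\sum_j2^{-3j/4}A_j$, and $2^{-3j/4}\le3\Delta_j^{-3/4}$. We use the first bound on $\|A_j\|$ when $\Delta_j\le s$ and the second otherwise:
\[
\|X\|\le\sum_{j:\,\Delta_j\le s}3\Delta_j^{1/4}+\sum_{j:\,\Delta_j>s}6s^{3/8}\Delta_j^{-1/8}
\le\Bigl(\frac{3}{1-2^{-1/4}}+\frac{6}{1-2^{-1/8}}\Bigr)s^{1/4}\le100\,s^{1/4}.
\]
\end{proof}

\begin{lemma}\label{lem:kraft}
For every $k\ge1$, $\sum_{|P|=k}e^{-D(P)}\le\sqrt n\,2^{-k}$. Hence $\sum_{P\in T}e^{-D(P)}\le\sqrt n$.
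\end{lemma}
\begin{proof}
For $P=(v_1,\ldots,v_k)$,
\[
\rho^ke^{-D(P)}=\prod_{i=1}^ka_{v_i}^{3/2}=(a_{v_1}a_{v_k})^{3/4}\prod_{i=1}^{k-1}X_{v_iv_{i+1}}\le\prod_{i=1}^{k-1}X_{v_iv_{i+1}}.
\]
The sum of the last product over all walks from $r$ with $k$ vertices is the $r$-th entry of $X^{k-1}\mathbf 1$. By Lemma~\ref{lem:spectral} this is at most $\sqrt n\,(\rho/2)^{k-1}\le\sqrt n\,(\rho/2)^k$.
\end{proof}

Every $P\in B(L)$ has $e^{-D(P)}\ge e^{-L}$. Therefore $|B(L)|\le\sqrt n\,e^L$, which is the first part of Theorem~\ref{thm:decay}.

\section{Computationally Efficient Correlation Decay}\label{sec:decay}
Throughout this section, $\frac12\le\lambda\le1$. For a subtree $B$ and a node $P\in B$, let
\[
z^B(P)=\prod_{Q\preceq P}p^B_Q\qquad\text{and}\qquad W^B(P)=\lambda^{|P|-1}z^B(P)^2 .
\]
We omit the superscript when $B=T$, and call $W(P)$ the \emph{mass} of $P$. By~\eqref{eq:node}, $z(P)=Z_{G-V(P)}(\lambda)/Z_G(\lambda)$ is the probability that all the vertices of $P$ are monomers.

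Consider the following random descent in $B$, started at the root. At a node $P$, it stops with probability $p^B_P$, and moves to each child $Q$ with probability $\lambda p^B_Pp^B_Q$. These probabilities sum to $1$ by~\eqref{eq:tree}. Multiplying them along the way shows that
\begin{equation}\label{eq:stop}
\Pr[\text{the descent stops at }P]=\frac{W^B(P)}{p^B},
\qquad\text{and so}\qquad
\sum_{P\in B}W^B(P)=p^B\le1.
\end{equation}
This identity lets us bound the error of a truncation without knowing anything else about the values computed on the truncated tree.

\begin{lemma}\label{lem:error}
Every subtree $B$ satisfies $|p_G(r)-p^B|^2\le n\sum_{Q\notin B}W(Q)$.
\end{lemma}
\begin{proof}
Put $p^B_Q=0$ for $Q\notin B$. For $P\in B$, subtracting the two instances of~\eqref{eq:tree} gives
\[
p_P-p^B_P=-\lambda\,p_P\,p^B_P\sum_{Q}(p_Q-p^B_Q),
\]
where $Q$ ranges over the children of $P$ in $T$. Let $\partial B$ be the set of nodes $Q\notin B$ whose parent $Q^-$ is in $B$. Iterating from the root,
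\[
|p_G(r)-p^B|\le\sum_{Q\in\partial B}\lambda^{|Q|-1}z(Q)\,z^B(Q^-)=\sum_{Q\in\partial B}\sqrt{\lambda\,W(Q)\,W^B(Q^-)} .
\]
Each node has at most $n$ children, so $\sum_{Q\in\partial B}W^B(Q^-)\le n$ by~\eqref{eq:stop}. The lemma follows from the Cauchy--Schwarz inequality and $\lambda\le1$.
\end{proof}

It remains to show that little mass lies outside $B(L)$. A step-wise bound $p_P=O(a_v)$, where $v$ is the last vertex of $P$, would relate the mass to the weighted depth. However, marginal probabilities are not stable under deletions. In $K_{m,2m}$, a vertex of the smaller side is a monomer with probability $\Theta(1/m)$. After $m$ vertices of the larger side are deleted, the probability is $\Theta(1/\sqrt m)$. We therefore prove the bound only for the product along the whole path.

\subsection{Amortized analysis of the monomer probabilities}
The lemmas in this subsection hold for all graphs. The first two show that the mean-field equation of a graph determines its marginals at activity $\frac12$ within a factor of two.

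\begin{lemma}\label{lem:switch}
For every graph $H$ and vertex $v$, $\ \sum_{u\ne v}|p_H(u)-p_{H-v}(u)|\le1$.
\end{lemma}
\begin{proof}
Let $M$ and $M'$ be independent random matchings of $H$ and $H-v$, both at activity $\lambda$. For $u\neq v$ let
\[
Y_u=\mathbf 1[u\text{ is a monomer of }M]-\mathbf 1[u\text{ is a monomer of }M'].
\]
Let $\Gamma$ be the component of $v$ in the spanning subgraph with edge set $M\triangle M'$. Since $M'$ does not cover $v$, this is a path, possibly trivial, with $v$ as an end. Exchange $M$ and $M'$ on all the other components. This is a probability-preserving involution. It fixes $\Gamma$ and changes the sign of $Y_u$ for every $u\notin\Gamma$. Therefore
\[
p_H(u)-p_{H-v}(u)=\mathbf E[Y_u]=\mathbf E\bigl[Y_u\,\mathbf 1[u\in\Gamma]\bigr].
\]
The interior vertices of $\Gamma$ are covered by both matchings. Thus at most one vertex $u\ne v$ of $\Gamma$ has $Y_u\ne0$, and the lemma follows.
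\end{proof}

\begin{lemma}\label{lem:compare}
Let $\lambda=\frac12$. For every graph $H$ and vertex $v$, $\ \frac12a^H_v\le p_H(v)\le2a^H_v$.
\end{lemma}
\begin{proof}
Write $b_v=p_H(v)$. By~\eqref{eq:rec} and Lemma~\ref{lem:switch}, there are $y_v\in[\frac12,\frac32]$ such that $b_v(y_v+\frac12\sum_{u\in N_H(v)}b_u)=1$. Subtracting~\eqref{eq:mf},
\begin{equation}\label{eq:diff}
y_vb_v-a^H_v=\frac12\sum_{u\in N_H(v)}\bigl(a^H_ua^H_v-b_ub_v\bigr).
\end{equation}
Let $\kappa$ be the largest of all the ratios $b_v/a^H_v$ and $a^H_v/b_v$.

If $\kappa=b_v/a^H_v$, then $b_ub_v\ge a^H_ua^H_v$ for every $u$. By~\eqref{eq:diff}, $y_vb_v\le a^H_v$, and so $\kappa\le1/y_v\le2$.

If $\kappa=a^H_v/b_v$, then $b_ub_v\le a^H_ua^H_v$ for every $u$. By~\eqref{eq:diff}, $y_vb_v\ge a^H_v$, and so $\kappa\le y_v\le\frac32$.
\end{proof}

We can now charge each step of the recursion to the change in the potential.

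\begin{lemma}\label{lem:step}
For every graph $H$ and vertex $v$,
\[
p_H(v)\le2e\cdot\exp\bigl(\Phi(H-v)-\Phi(H)\bigr).
\]
\end{lemma}
\begin{proof}
The left side is nonincreasing in $\lambda$ by Lemma~\ref{lem:rep}, so we may assume $\lambda=\frac12$. Let
\[
\sigma=1+\frac12\sum_{u\in N_H(v)}a^{H-v}_u .
\]
By~\eqref{eq:rec} and Lemma~\ref{lem:compare} applied to $H-v$, we have $p_H(v)\le2/\sigma$.

Extend the vector $a^{H-v}$ by giving $v$ a value $x>0$. At the extended vector, $F_H$ equals $\Phi(H-v)+\sigma x-\ln x$. Taking $x=1/\sigma$ gives $\Phi(H)\le\Phi(H-v)+1+\ln\sigma$. Equivalently, $1/\sigma\le e\cdot\exp(\Phi(H-v)-\Phi(H))$.
\end{proof}

\begin{lemma}\label{lem:joint}
For every graph $G$ and every $S\subseteq V$,
\[
\frac{Z_{G-S}(\lambda)}{Z_G(\lambda)}\le(2e)^{|S|}\prod_{v\in S}a_v .
\]
\end{lemma}
\begin{proof}
Delete the vertices of $S$ one at a time and apply Lemma~\ref{lem:step}. The potentials telescope, and the ratio is at most $(2e)^{|S|}\exp(\Phi(G-S)-\Phi(G))$.

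Let $a'$ be the restriction of $a$ to $V\setminus S$. Dropping nonnegative terms from $F_G(a)$,
\[
\Phi(G)=F_G(a)\ge F_{G-S}(a')-\sum_{v\in S}\ln a_v\ge\Phi(G-S)-\sum_{v\in S}\ln a_v .
\]
Thus $\exp(\Phi(G-S)-\Phi(G))\le\prod_{v\in S}a_v$.
\end{proof}

\subsection{The mass outside a ball}
Let $R=13\rho$, so that $R^2=O(\sqrt s)$ and $\ln R=O(\ln s)$. Since $(2e)^{3/2}<13$, Lemma~\ref{lem:joint} with $S=V(P)$ gives
\begin{equation}\label{eq:key}
z(P)^{3/2}\le R^{|P|}e^{-D(P)}.
\end{equation}
Note also that $W(P)\le z(P)^2$, because $\lambda\le1$.

\begin{lemma}\label{lem:long}
For every real $m>0$, $\ \sum_{|P|>m}W(P)\le5\sqrt n\,e^{-m/R^2}$.
\end{lemma}
\begin{proof}
We divide the nodes with $|P|>m$ into two cases. Sparsity controls the first, and in the second the descent has had many chances to stop.

\medskip\noindent
\emph{Case 1: $z(P)\le R^{-2|P|}$.} By~\eqref{eq:key}, $W(P)\le z(P)^{1/2}z(P)^{3/2}\le e^{-D(P)}$. By Lemma~\ref{lem:kraft}, these nodes have total mass at most $\sqrt n\sum_{k>m}2^{-k}\le2\sqrt n\,2^{-m}$.

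\medskip\noindent
\emph{Case 2: $z(P)>R^{-2|P|}$.} Let $h(P)=\sum_{Q\preceq P}p_Q$ and $t=m/R^2$. By the inequality of arithmetic and geometric means,
\[
h(P)\ge|P|\,z(P)^{1/|P|}>t .
\]
Let $\mathcal A$ be the set of nodes that are minimal under $\preceq$ among those with $h>t$. Every node of Case 2 has a prefix in $\mathcal A$. By~\eqref{eq:stop}, the total mass of these nodes is therefore at most the probability that the descent in $T$ visits $\mathcal A$.

Compare it with a second descent that stops only at leaves, and moves from a non-leaf $Q$ to a child $Q'$ with probability $\lambda p_Qp_{Q'}/(1-p_Q)$. Let $g(P)$ be the probability that the second descent visits $P$. No node of $\mathcal A$ is a prefix of another, so $\sum_{P\in\mathcal A}g(P)\le1$. The original descent visits a node $P\in\mathcal A$ with probability
\[
g(P)\prod_{Q\prec P}(1-p_Q)\le g(P)\,e^{-(h(P)-p_P)}\le g(P)\,e^{1-t}.
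\]
Hence the nodes of Case 2 have total mass at most $e^{1-t}$.

\medskip
The sum of the two bounds is $2\sqrt n\,2^{-m}+e^{1-t}\le5\sqrt n\,e^{-t}$.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $L>0$, $\ \displaystyle\sum_{P\notin B(L)}W(P)\le6\sqrt n\,\exp\Bigl(-\frac{L}{8R^2\ln R}\Bigr)$.
\end{lemma}
\begin{proof}
Let $m=L/(8\ln R)$. If $D(P)>L$ and $|P|\le m$, then by~\eqref{eq:key},
\[
W(P)\le R^{4m/3}e^{-4D(P)/3}\le e^{L/6}e^{-L/3}e^{-D(P)}=e^{-L/6}e^{-D(P)} .
\]
By Lemma~\ref{lem:kraft}, these nodes have total mass at most $\sqrt n\,e^{-L/6}\le\sqrt n\,e^{-m/R^2}$. Lemma~\ref{lem:long} bounds the mass of the nodes with $|P|>m$.
\end{proof}

\noindent\textbf{Proof of Theorems~\ref{thm:decay} and~\ref{thm:distance} for $\frac12\le\lambda\le1$.}
By Lemmas~\ref{lem:error} and~\ref{lem:tail}, every subtree $B\supseteq B(L)$ satisfies
\begin{equation}\label{eq:real1}
|p_G(r)-p^B|\le3n\exp\Bigl(-\frac{L}{16R^2\ln R}\Bigr).
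\end{equation}
Since $R^2\ln R=O(\sqrt s\,\ln s)$, this is the second part of Theorem~\ref{thm:decay}.

For Theorem~\ref{thm:distance}, let $B$ consist of the paths from $r$ with at most $m$ vertices. It is a subtree of both $T(G,r)$ and $T(G',r)$, and $s(G')\le s$. Applying Lemmas~\ref{lem:error} and~\ref{lem:long} to each of the two graphs gives
\begin{equation}\label{eq:real2}
|p_G(r)-p_{G'}(r)|\le6n\,e^{-m/(2R^2)} .
\end{equation}
The range treated so far includes $\lambda=1$, so the results on counting matchings are now proved.

\section{An extension to all activities}\label{sec:complex}
The balls $B(L)$ do not depend on $\lambda$, and the bounds~\eqref{eq:real1} and~\eqref{eq:real2} hold uniformly on $I=[\frac12,1]$. We can therefore carry them to $\Omega$ by analytic continuation. We use the following form of the two-constants theorem; see~\cite[Section 4.3]{Ran95}.

\begin{theorem}\label{thm:two}
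Let $U\subset\mathbb C$ be a bounded simply connected domain containing $I$, and let $\lambda\in U$. There is an $\omega\in(0,1]$ such that every holomorphic function $f$ with $|f|\le1$ on $U$ and $|f|\le\eta$ on $I$ satisfies $|f(\lambda)|\le\eta^{\omega}$.
\end{theorem}
Here $\omega$ is the harmonic measure of $I$ at $\lambda$ in $U\setminus I$, or $1$ if $\lambda\in I$.

\medskip
\noindent\textbf{Proof of Theorems~\ref{thm:decay} and~\ref{thm:distance} for $\lambda\in\Omega$.}
Choose a bounded simply connected domain $U$ that contains $I$ and $\lambda$ and has its closure in $\Omega$. Let $K_U$ be the supremum of $K$ on $U$. Both $K_U$ and $\omega$ depend only on $\lambda$.

Let $B\supseteq B(L)$ be a subtree, and regard $f=(p_G(r)-p^B)/(2K_U)$ as a function of the activity. By Lemma~\ref{lem:rep}, it is holomorphic with $|f|\le1$ on $U$. By~\eqref{eq:real1} and Theorem~\ref{thm:two}, at activity $\lambda$ we have
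\[
|p_G(r)-p^B|\le6K_U\,n\exp\Bigl(-\frac{\omega L}{16R^2\ln R}\Bigr).
\]
This completes the proof of Theorem~\ref{thm:decay}. The same argument applied to $p_G(r)-p_{G'}(r)$ and~\eqref{eq:real2} proves Theorem~\ref{thm:distance}.

\section{Open Questions}
The main question left open is whether counting matchings has an FPTAS on all graphs. Sparsity enters our analysis only through Lemma~\ref{lem:spectral}, and that lemma cannot be improved for regular graphs. On a $\Delta$-regular graph all effective degrees equal $\Theta(\sqrt\Delta)$, and the weighted depth is a multiple of the ordinary depth. A natural next step is an algorithm with running time $f(\Delta)\cdot(n/\epsilon)^{O(1)}$ for some function $f$.

The regular density and the connective constant are incomparable, since a graph of bounded connective constant may contain a few small cliques of growing size. It would be useful to have one parameter that covers both.

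Finally, Lemma~\ref{lem:error} rests on an exact identity for the monomer-dimer recursion. We do not know whether a mean-field depth also gives an FPTAS on sparse graphs for $b$-matchings, or for the hardcore model at a small constant activity.

\begin{thebibliography}{99}
\small
\bibitem{BGKNT07} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair, and P.~Tetali. Simple deterministic approximation algorithms for counting matchings. In \emph{STOC}, 2007.

\bibitem{vdB99} J.~van den Berg. On the absence of phase transition in the monomer-dimer model. In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.

\bibitem{BGGS21} I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg, and D.~\v{S}tefankovi\v{c}. The complexity of approximating the matching polynomial in the complex plane. \emph{ACM Trans. Comput. Theory}, 13, 2021.

\bibitem{CCZ26} X.~Chen, Z.~Chen, and X.~Zhang. Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835, 2026.

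\bibitem{CYYZ25} X.~Chen, X.~Yang, Y.~Yin, and X.~Zhang. Spectral independence beyond total influence on trees and related graphs. In \emph{SODA}, 2025.

\bibitem{God81} C.~D. Godsil. Matchings and walks in graphs. \emph{J. Graph Theory}, 5, 1981.

\bibitem{Hay06} T.~P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. In \emph{FOCS}, 2006.

\bibitem{HL72} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.}, 25, 1972.

\bibitem{Jer87} M.~Jerrum. Two-dimensional monomer-dimer systems are computationally intractable. \emph{J. Stat. Phys.}, 48, 1987.

\bibitem{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.}, 18, 1989.

\bibitem{LLY12} L.~Li, P.~Lu, and Y.~Yin. Approximate counting via correlation decay in spin systems. In \emph{SODA}, 2012. arXiv:1109.0604.

\bibitem{LLL14} C.~Lin, J.~Liu, and P.~Lu. A simple FPTAS for counting edge covers. In \emph{SODA}, 2014.

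\bibitem{LSW00} N.~Linial, A.~Samorodnitsky, and A.~Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica}, 20, 2000.

\bibitem{MY26} T.~Miao and Y.~Yin. Sampling matchings in near-linear time. arXiv:2609.21936, 2026.

\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.}, 46, 2017.

\bibitem{PRS95} L.~Pyber, V.~R\"odl, and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B}, 63, 1995.

\bibitem{Ran95} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{SSSY17} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c}, and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields}, 168, 2017.

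\bibitem{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\bibitem{Yi26} Z.~Yi. Diffuse Gaussian truncation for deterministic approximate counting. arXiv:2609.04079, 2026.

\bibitem{YZ13} Y.~Yin and C.~Zhang. Approximate counting via correlation decay on planar graphs. In \emph{SODA}, 2013.

\bibitem{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.
\end{thebibliography}

\end{document}
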